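\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Clique-free subsets of clique-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-0.6in}

\begin{abstract}
Conlon, Fox, and Sudakov proved that every $k$-uniform hypergraph with $N$ vertices and no clique of size $s+1$ has a set of $(\log_{(k-2)}N)^{1/3-o(1)}$ vertices with no clique of size $s$, where $\log_{(i)}$ is the $i$-fold iterated logarithm. We raise the exponent from $1/3$ to $1/2$ for all $s>k\ge 3$. For $k\ge 4$ we raise it to
\[
1-\frac{1}{\lfloor \log_2 (s-k+4)\rfloor},
\]
which tends to $1$ as $s$ grows. To get past $1/2$, we count small independent sets and use their abundance to substitute them into one another.
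\end{abstract}

\section{Introduction}
A $k$-graph $H$ is a collection of $k$-element subsets, called edges, of a vertex set $V(H)$. A set of vertices is a \emph{clique} if all of its $k$-subsets are edges, and it is \emph{independent} if none of them are. A set is \emph{$K_s$-free} if it contains no clique of size $s$. The off-diagonal Ramsey problem asks how large an independent set must be present when cliques of a given size are forbidden. Erd\H{o}s and Rogers~\cite{ER} asked more generally for a large set that avoids some smaller clique.

\begin{definition}
For $k\le s<t$, let $f^{(k)}_{s,t}(N)$ be the largest $n$ such that every $K_t$-free $k$-graph on $N$ vertices has a $K_s$-free set of $n$ vertices.
\end{definition}

We are concerned with the case $t=s+1$. For graphs, the order of magnitude is known. Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim} showed that $f^{(2)}_{2,3}(N)=\Theta(\sqrt{N\log N})$. Morris, Sahasrabudhe, and Verstra\"ete~\cite{MSV} recently showed that $f^{(2)}_{s,s+1}(N)$ has the same order for every fixed $s\geq 3$, where the lower bound comes from a theorem of Joret, Micek, Reed, and Smid~\cite{JMRS}.

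Much less is known for hypergraphs. Dudek and Mubayi~\cite{DM} proved that for fixed $s\ge k\ge 3$,
\[
c_1(\log_{(k-2)}N)^{1/4}\le f^{(k)}_{s,s+1}(N)\le c_2(\log N)^{1/(k-2)}.
\]
Conlon, Fox, and Sudakov~\cite{CFS14} improved the lower bound to
\begin{equation}\label{old}
f^{(k)}_{s,s+1}(N)\ge (\log_{(k-2)}N)^{1/3-o(1)}
\end{equation}
and raised the problem of closing the gap. Later progress has been on the upper bound. Mubayi and Suk~\cite{MS} gave iterated logarithmic upper bounds for $s=k+1$ and large $k$, and conjectured that $f^{(k)}_{k+1,k+2}(N)=(\log_{(k-2)}N)^{\Theta(1)}$. Lin and Niu~\cite{LN} proved that
\begin{equation}\label{upper}
f^{(3)}_{s,s+1}(N)=O\left(\frac{\log N}{\log\log N}\right)
\quad\text{and}\quad
f^{(4)}_{s,s+1}(N)\le 2^{O(\log_{(2)}N/\log_{(3)}N)}.
\end{equation}
When $s=k$, a $K_s$-free set is an independent set, and the Ramsey bounds in~\cite{CFS10} give the exponent $1/2$ in \eqref{old}. For $s>k$, the bound \eqref{old} appears to be the best known (see~\cite{DHLW,LN}).

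In this paper we improve \eqref{old} for all $s>k\ge3$.

\begin{thm}{\bf (Main Result)}\label{main}
Fix $s\ge k\ge 3$, and let
\[
\theta=\frac12 \ \text{ if } k=3,
\qquad
\theta=1-\frac{1}{\lfloor\log (s-k+4)\rfloor}\ \text{ if } k\ge 4.
\]
There is a constant $c=c(k,s)>0$ such that for all sufficiently large $N$,
\[
f^{(k)}_{s,s+1}(N)\ge c\left(\frac{\log_{(k-2)}N}{\log_{(k-1)}N}\right)^{\theta}.
\]
\end{thm}

\noindent
For $4$-graphs, for example, the exponent is at least $1/2$ for all $s$, at least $2/3$ for $s\ge 8$, and at least $3/4$ for $s\ge 16$.

The exponent $1/2$ comes from a greedy procedure. It is essentially the strategy that Conlon, Fox, and Sudakov~\cite{CFS10} used for the Ramsey number of the tetrahedron, and our contribution there is only to observe that it applies for every $s$. The larger exponents need a different kind of $K_s$-free set. We find many independent sets that are much smaller than our target, and assemble them into a tree of bounded depth. The tree may contain many edges, but all of its cliques are small.

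Theorem~\ref{main} narrows the gap in the problem of Conlon, Fox, and Sudakov, but does not close it. By \eqref{upper}, the exponent for $k=3$ lies between $1/2$ and $1$. For $k=4$, it remains open whether the answer is a power of $\log\log N$ at all. We expect that it is not when $s$ is large.

\begin{conj}
For every sufficiently large fixed $s$, the function $f^{(4)}_{s,s+1}(N)$ grows faster than every power of $\log\log N$.
\end{conj}

Logarithms are to the base $2$, with $\log_{(1)}x=\log x$ and $\log_{(i+1)}x=\log\log_{(i)}x$. We write $uvw$ for $\{u,v,w\}$. A set $W$ in a $k$-graph $H$ is a \emph{link clique} if there is a vertex $u\notin W$ such that $e\cup\{u\}\in H$ for every $(k-1)$-subset $e$ of $W$. In this case $u$ extends every clique in $W$. So if $H$ is $K_{s+1}$-free, then every link clique is $K_s$-free.

\section{Triple systems}\label{triples}
In this section we prove Theorem~\ref{main} for $k=3$. The following lemma adapts the argument of~\cite{CFS10}. Its two separate size parameters and the set $Z$ of prescribed vertices will be needed in Section~\ref{higher}.

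\begin{lemma}\label{greedy}
Let $d,n,p$ be positive integers. Let $G$ be a $3$-graph on $Z\cup X$, where $Z$ and $X$ are disjoint, $X$ is linearly ordered, $|Z|+d\le p$, and $|X|\ge(2p)^{pn}$. Then at least one of the following holds.
\begin{enumerate}
\item\label{ind} There is a $d$-set $D\subset X$ such that no edge contained in $Z\cup D$ has two or more vertices in $D$.
\item\label{link} There are an $n$-set $W\subset X$ and a vertex $u$, which lies in $Z$ or precedes all of $W$, such that $uww'\in G$ for all distinct $w,w'\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain disjoint subsets $D$, $S$, and $W_u$ ($u\in Z\cup D$) of $X$. Initially $S=X$ and the other sets are empty. We repeat the following step until $|D|=d$ or some $W_u$ has size $n$.

\begin{quote}
Let $w$ be the first vertex of $S$, and put $S'=S-\{w\}$. For $u\in Z\cup D$, let $N_u=\{x\in S': uwx\in G\}$.

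If $|N_u|\ge |S'|/p$ for some $u$, then choose one such $u$, add $w$ to $W_u$, and replace $S$ by $N_u$.

Otherwise, replace $S$ by $S'-\bigcup_u N_u$, add $w$ to $D$, and set $W_w=\emptyset$.
\end{quote}

\noindent
We claim that two properties hold throughout:
\begin{itemize}
\item[(a)] there is no edge $uvx$ with $u\in Z\cup D$, $v\in D$, and $x\in D\cup S$;
\item[(b)] $uvx\in G$ whenever $v\in W_u$ and $x\in (W_u\cup S)-\{v\}$.
\end{itemize}
Shrinking $S$ preserves both. Suppose that $w$ is added to $W_u$. The triples $uvw$ with $v$ in the old $W_u$ are edges because $w$ was in $S$, and the triples $uwx$ with $x\in N_u$ are edges by definition. So (b) persists. Suppose instead that $w$ is added to $D$, and consider a triple as in (a) that contains $w$. If it contains a vertex of the new $S$, then it is not an edge, since the sets $N_u$ were removed. If not, then it was already covered by (a) while $w$ was in $S$. So (a) persists.

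Before each step we have $|Z\cup D|\le p-1$. Hence, in either case, the new $S$ has at least $|S'|/p$ vertices, and this is at least $|S|/(2p)$ when $|S|\ge2$. Every step adds one vertex to $D$ or to some $W_u$, so the number of steps is at most
\[
(d-1)+(p-1)(n-1)+1\le pn.
\]
As $|X|\ge (2p)^{pn}$, we have $|S|\ge 2$ before each of these steps, and the procedure reaches its stopping condition. If $|D|=d$, then (a) gives the first outcome. If $|W_u|=n$, then (b) gives the second, because the vertices of $X$ are processed in increasing order.
\end{proof}

\begin{prop}\label{three}
For all $s\ge3$ and $N\ge 16$, we have $f^{(3)}_{s,s+1}(N)\ge\lfloor\sqrt{\log N/\log\log N}\rfloor$.
\end{prop}

\begin{proof}
Let $n$ be the quantity on the right. Then $\log(2n)\le 1+\frac12\log\log N\le\log\log N$, so $(2n)^{n^2}\le N$. Given a $K_{s+1}$-free $3$-graph on $N$ vertices, apply Lemma~\ref{greedy} with $Z=\emptyset$ and $d=p=n$. We obtain an independent set or a link clique of size $n$, and both are $K_s$-free.
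\end{proof}

\section{Higher uniformities}\label{higher}
In this section we prove Theorem~\ref{main} for $k\ge4$. Almost all of the work is in the case $k=4$. We start with the reduction of Erd\H{o}s and Rado, in a form that allows some vertices to be fixed in advance.

\begin{lemma}\label{er}{\bf (Erd\H{o}s--Rado~\cite{ERado})}
Let $H$ be a $k$-graph with $k\ge3$, and let $M\ge2$. Let $Z$ and $Y$ be disjoint sets of vertices with $\log|Y|\ge(|Z|+M)^{k-1}$. Then there are an ordered $M$-set $X\subset Y$ and a vertex $y\in Y-X$ with the following property. If $e$ is a $(k-1)$-subset of $Z\cup X$, and $x\in X$ comes after every vertex of $e\cap X$, then
\begin{equation}\label{hom}
e\cup\{x\}\in H \iff e\cup\{y\}\in H.
\end{equation}
\end{lemma}

\begin{proof}
Say that $v$ and $v'$ \emph{agree} on $e$ if $e\cup\{v\}$ and $e\cup\{v'\}$ are both edges or both non-edges. Let $Y_0$ be a largest subset of $Y$ whose vertices agree on all $(k-1)$-subsets of $Z$. For $i=1,\dots,M$, pick $x_i\in Y_{i-1}$. Then let $Y_i$ be a largest subset of $Y_{i-1}-\{x_i\}$ whose vertices agree on all $(k-1)$-subsets of $Z\cup\{x_1,\dots,x_i\}$ that contain $x_i$.

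Each $(k-1)$-set is considered once and costs a factor of at most $2$ in size. Removing $x_i$ from a set of size at least $2$ also costs a factor of at most $2$. With $m=|Z|+M$, we have $\binom{m}{k-1}+M\le m^{k-1}$. Hence $|Y_i|\ge 2^{M-i}$ for all $i\le M$. Take $X=\{x_1<\dots<x_M\}$ and any $y\in Y_M$.
\end{proof}

For the next three lemmas, fix integers $d\ge2$ and $j\ge1$, and define $n$, $p$, and $L$ by
\begin{equation}\label{params}
n=d^j,\qquad p=dj,\qquad L=(4p)^{3pn}.
\end{equation}
Let $H$ be a $4$-graph with no link clique of size $n$. We first show that independent $d$-sets occur everywhere in $H$.

\begin{lemma}\label{small}
Let $Z$ and $Y$ be disjoint sets of vertices with $|Z|\le p-d$ and $|Y|\ge 2^L$. Then there is a $d$-set $D\subset Y$ such that no edge of $H$ contained in $Z\cup D$ has three or more vertices in $D$.
\end{lemma}

\begin{proof}
Let $M=(2p)^{pn}$. Since $(|Z|+M)^3\le(2M)^3\le L$, Lemma~\ref{er} provides an ordered $M$-set $X\subset Y$ and a vertex $y$ satisfying \eqref{hom}. Let $G$ consist of the triples $e\subset Z\cup X$ with $e\cup\{y\}\in H$, and apply Lemma~\ref{greedy} to $G$.

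Suppose that outcome \ref{link} holds. For $w<w'<w''$ in $W$ we have $uww'\in G$, so $uww'w''\in H$ by \eqref{hom}. Then $W$ is a link clique of size $n$ in $H$, a contradiction.

So outcome \ref{ind} holds for some $D$. Take a $4$-subset of $Z\cup D$ with at least three vertices in $D$, and delete the last of these vertices. The remaining triple has at least two vertices in $D$, so it is not in $G$. By \eqref{hom}, the $4$-set is not in $H$.
\end{proof}

We now describe how these small sets will be combined. We identify a sequence of distinct vertices with its underlying set when no confusion can arise.

\begin{definition}
Let $Z\subset V(H)$. A \emph{$(Z,0)$-tree} is a single vertex outside $Z$. For $h\ge1$, a \emph{$(Z,h)$-tree} is a sequence of $d^h$ distinct vertices outside $Z$, divided into consecutive blocks $T_1,\dots,T_d$ of length $d^{h-1}$, such that
\begin{itemize}
\item[(T1)] no edge meets four different blocks;
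\item[(T2)] no edge meets $Z$ and three different blocks;
\item[(T3)] each $T_i$ is a $(Z\cup T_{i+1}\cup\dots\cup T_d,\,h-1)$-tree.
\end{itemize}
\end{definition}

Apart from the distinctness of the vertices, the definition only requires certain $4$-sets to be non-edges. By induction on $h$, each of these $4$-sets has at most one vertex in $Z$. Therefore, for nonempty $Z$,
\begin{equation}\label{one}
T \text{ is a $(Z,h)$-tree}\iff T\text{ is a $(\{z\},h)$-tree for every }z\in Z.
\end{equation}

\begin{lemma}\label{clique}
Let $T$ be a $(Z,h)$-tree and let $C$ be a clique of $H$. Then $|C\cap T|\le 2^{h+1}-1$. If $C$ meets $Z$, then $|C\cap T|\le 2^h$.
\end{lemma}

\begin{proof}
We use induction on $h$. Both bounds equal $1$ when $h=0$, so let $h\ge1$. If $C$ meets $Z$, then it meets at most two blocks by (T2). By (T3) and induction, it has at most $2^{h-1}$ vertices in each of them, which proves the second bound.

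In general, $C$ meets at most three blocks by (T1). It has at most $2^h-1$ vertices in the last of these. If $T_i$ is one of the others, then $C$ meets $T_{i+1}\cup\dots\cup T_d$, so $|C\cap T_i|\le2^{h-1}$. Thus $|C\cap T|\le 2\cdot2^{h-1}+2^h-1=2^{h+1}-1$.
\end{proof}

The next lemma is the main step. Starting from the set given by Lemma~\ref{small}, we replace its vertices by trees, one at a time. Room for each replacement is found by counting, as in the substitution arguments of Erd\H{o}s and Hajnal~\cite{EH} and of Alon, Pach, and Solymosi~\cite{APS}. The order of the replacements matters. When $T_i$ is built, the later blocks are still single vertices, so Lemma~\ref{small} is never applied with more than $p-d$ prescribed vertices.

\begin{lemma}\label{tree}
Let $0\le h\le j$. Let $Z$ and $Y$ be disjoint sets of vertices with $|Z|\le(j-h)d$ and $\log|Y|\ge(2n)^{dh}L$. Then $Y$ contains a $(Z,h)$-tree.
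\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Let $h\ge1$, and fix $Z$ with $|Z|\le(j-h)d$. For $0\le i\le d$, an \emph{$i$-partial tree} is a sequence of distinct vertices outside $Z$, divided into blocks $T_1,\dots,T_d$, such that (T1) and (T2) hold, the blocks $T_1,\dots,T_i$ satisfy (T3), and the blocks $T_{i+1},\dots,T_d$ are single vertices. In particular, a $d$-partial tree is a $(Z,h)$-tree. Define $R_i$ by
\[
\log R_i=(2n)^{d(h-1)+i}L,
\]
so that $R_i=R_{i-1}^{2n}$. It suffices to show, by induction on $i$, that every set of $R_i$ vertices outside $Z$ contains an $i$-partial tree. For $i=0$ this follows from Lemma~\ref{small}, since $|Z|\le p-d$ and $R_0\ge2^L$.

Let $i\ge1$, and let $U$ be a set of $R_i$ vertices outside $Z$. Every $(i-1)$-partial tree has $q=(i-1)d^{h-1}+(d-i+1)\le n$ vertices. Each $R_{i-1}$-subset of $U$ contains such a partial tree, and each such partial tree lies in $\binom{R_i-q}{R_{i-1}-q}$ of these subsets. So the number of $(i-1)$-partial trees in $U$ is at least
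\begin{equation}\label{count}
\binom{R_i}{R_{i-1}}\Big/\binom{R_i-q}{R_{i-1}-q}
=\prod_{a=0}^{q-1}\frac{R_i-a}{R_{i-1}-a}
\ge\left(\frac{R_i}{R_{i-1}}\right)^q.
\end{equation}
There are at most $R_i^{q-1}$ choices for the blocks other than the $i$th. By \eqref{count}, we can fix these blocks so that the set $U'$ of vertices that complete them to an $(i-1)$-partial tree in $U$ satisfies
\[
|U'|\ge\frac{R_i}{R_{i-1}^{\,q}}\ge R_{i-1}^{\,n}\ge R_0.
\]
The set $U'$ is disjoint from $Z$ and from the fixed blocks. Put $Z'=Z\cup T_{i+1}\cup\dots\cup T_d$. Then $|Z'|\le(j-h+1)d$, so the induction on $h$ gives a $(Z',h-1)$-tree $T_i$ in $U'$.

We check that $T_1,\dots,T_d$ form an $i$-partial tree. Each $4$-set considered in (T1) or (T2) has at most one vertex in $T_i$, so it is a non-edge by the definition of $U'$. The block $T_i$ satisfies (T3) by construction. Finally, let $l<i$. By the definition of $U'$, the block $T_l$ is a $(\{z\},h-1)$-tree for every $z$ in $Z$, in $U'$, or in a fixed block after $T_l$. As $T_i\subset U'$, it follows from \eqref{one} that $T_l$ satisfies (T3).
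\end{proof}

\noindent
{\bf Remark.} The substitutions multiply the logarithm of the number of vertices by $(2n)^{dj}$. This is negligible compared with $L$, so a tree with $d^j$ vertices costs essentially no more than one independent $d$-set. For $3$-graphs the analogue of $L$ is only $pn\log(2p)$, which is why the argument gives no gain when $k=3$.

\bigskip

\noindent
{\bf Proof of Theorem~\ref{main}.}
The case $k=3$ is Proposition~\ref{three}. Let $k=4$, and let $H$ be a $K_{s+1}$-free $4$-graph on $N$ vertices. Put
\[
j=\lfloor\log s\rfloor-1,\qquad \Lambda=\log\log N,\qquad
d=\left\lfloor\left(\frac{\Lambda}{4j\log\Lambda}\right)^{1/(j+1)}\right\rfloor,
\]
and define $n$, $p$, and $L$ by \eqref{params}. Then $j\ge1$ and $\theta=j/(j+1)$. For large $N$ we have $d\ge2$, $4p\le\Lambda$, and $n\ge c(\Lambda/\log\Lambda)^\theta$ with $c=c(s)>0$. It suffices to find a $K_s$-free set of size $n$.

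A link clique of size $n$ would be such a set, so we may assume that there is none. Using $\log(2n)\le n$, we obtain
\[
\log\left((2n)^{dj}L\right)=p\log(2n)+3pn\log(4p)\le 4pn\log(4p)\le 4jd^{j+1}\log\Lambda\le\Lambda.
\]
Thus $\log N\ge(2n)^{dj}L$, and Lemma~\ref{tree} gives an $(\emptyset,j)$-tree. It has $d^j=n$ vertices. By Lemma~\ref{clique}, every clique in it has at most $2^{j+1}-1<s$ vertices. This proves the theorem for $k=4$.

Now let $k\ge5$, and let $H$ be a $K_{s+1}$-free $k$-graph on $N$ vertices. Apply Lemma~\ref{er} with $Z=\emptyset$ and $M=\lfloor(\log N)^{1/(k-1)}\rfloor$ to obtain $X$ and $y$. Let $G$ be the $(k-1)$-graph of all $e\subset X$ with $e\cup\{y\}\in H$. By \eqref{hom}, adding $y$ to a clique of $G$ gives a clique of $H$, so $G$ is $K_s$-free. Also by \eqref{hom}, deleting the last vertex from a clique of $H$ inside $X$ leaves a clique of $G$. So every $K_{s-1}$-free set of $G$ is a $K_s$-free set of $H$, and
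\[
f^{(k)}_{s,s+1}(N)\ge f^{(k-1)}_{s-1,s}(M).
\]
The pairs $(k,s)$ and $(k-1,s-1)$ have the same value of $\theta$. Moreover, $\log_{(i)}M=(1+o(1))\log_{(i+1)}N$ for each fixed $i\ge2$. The theorem follows by induction on $k$.
\qed

\end{document}
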